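# The null distribution of the projection-pursuit cluster index, and its critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yatracos's cluster index of a multivariate sample is the largest spacing component of the variance over all one-dimensional projections. Its limit law under normality was known only in dimension one. We prove a Gumbel law for $n$ normal observations in every dimension $d\le n\exp\{-(2/\sqrt\pi+\varepsilon)\sqrt{\log n}\}$, with centering given by an exact first-moment formula. The centering is $\log\binom nd+o(1)$ when $d\log n=o(\sqrt n)$. The constant $2/\sqrt\pi$ is sharp: just beyond it, this limit law fails.

## 1. Introduction

For $y\in\mathbb R^n$, let $y^\circ$ be $y$ minus its mean. For a nonempty proper subset $A\subset\{1,\dots,n\}$, put
$$a=\max_{i\notin A}y_i,\quad b=\min_{i\in A}y_i,\quad g=b-a,\quad h=\mathbf 1_A^\circ,\quad s=h\cdot y.$$
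When $g>0$, define
$$W=W_A(y)=\frac{gs}{|y^\circ|^2}.$$
These are Yatracos's standardized variance components. They sum to one, and the largest is his cluster index $\tilde I_n(y)$.

Let $X$ be the $n\times d$ data matrix, with rows $X_i$. A *split* is a partition $\{A,A^c\}$ of the sample by a hyperplane. Its score is $I_A=\max_\theta W_A(X\theta)$, where $\theta$ ranges over the unit vectors with $g>0$. The projection-pursuit method of [17] selects the split attaining
$$I_{n,d}=\max_{\theta}\tilde I_n(X\theta)=\max_A I_A .$$
To decide whether the resulting clusters are significant, one needs the law of $I_{n,d}$ for normal data. By affine invariance, we may take the $X_i$ to be independent standard normal vectors.

**Previous results.** Yatracos [16] proved that $nI_{n,1}-\log n$ is asymptotically Gumbel. This covers a direction fixed in advance, but not the search over directions. To my knowledge, no limit law was known for any $d\ge2$.

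In fixed dimension, there are tail approximations for smooth projection indices [11, 15]. There are also Gumbel laws for empty sets of fixed shape [10] and for inradii in line tessellations [3]. In high dimension, most projections are nearly Gaussian [7], and exceptional projections for $d\asymp n$ are studied in [2, 9, 12]. For the related spherical perceptron, recent work determines the limiting free energy for bounded continuous potentials [13], and its fluctuations up to criticality for even activations [8]. These high-dimensional results do not give the fluctuations of the maximum.

**The new result.** Let $N(t)$ be the number of splits with $I_A>t$, and let $\Lambda(t)=\mathbb EN(t)$. Proposition 2 gives an exact integral formula for $\Lambda$, which shows that it is continuous. Define $\beta=\beta_{n,d}$ by $\Lambda(\beta/n)=1$.

**Theorem 1.** *Let $n\to\infty$, let $d=d_n\ge2$, and suppose that $L:=\log(n/d)\ge(\log n)^{1/4}$.*

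*(a) We have*
$$\beta=\log\binom nd+O\Big(\frac{dL}{\sqrt n}+\frac{d^2L^2}{n}\Big)+o(1).$$

*(b) If $\liminf L/\sqrt{\log n}>2/\sqrt\pi$, then for every real $x$ the count $N((\beta+x)/n)$ converges in law to a Poisson variable with mean $e^{-x}$. In particular,*
$$\mathbb P(nI_{n,d}-\beta\le x)\to \exp(-e^{-x}).$$

*(c) If $\limsup L/\sqrt{\log n}<2/\sqrt\pi$, then $nI_{n,d}-\beta\to-\infty$ in probability.*

Part (b) includes every fixed $d$ and all $d\le n^{1-\varepsilon}$. It gives an asymptotically exact significance test with unknown mean and covariance. Part (c) does not exclude a limit law with a different centering; that question remains open.

**Outline.** An extreme split has about $d$ points on the boundary of its gap, and their Lagrange multipliers look Gaussian. Moving one of these points across the gap improves the score when its multiplier exceeds $\sqrt{\pi/2}\,L$. The largest multiplier is about $\sqrt{2\log d}$, and comparing the two gives the threshold.

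Sections 3 and 4 describe a typical extreme split. Section 5 locates the threshold. Section 6 bounds the second moment, and Section 7 deduces the Poisson law by thinning. Subag and Zeitouni [14] combined a Kac–Rice second moment with a perturbation argument for spin glasses, and we follow that general plan.

## 2. Conventions and tools

Write $\alpha=d/n$ and $\ell=\log n$. Our assumption on $L$ gives $\ell=\alpha^{-o(1)}$ and $\log\ell=L^{o(1)}$. The letters $c,C$ denote positive constants. The variable $Z$ is standard normal with density $\phi$, and $\Pi_F$ is orthogonal projection onto $F$. We pass to subsequences when distinguishing ranges of $d$.

Besides textbook results, we use the following two facts.

**Fact A** ([1, Theorem 7.1]). Let $\mathcal C$ be a closed convex cone in a Euclidean space, $\gamma$ a standard Gaussian vector, and $V$ a uniformly random $p$-dimensional subspace. Let $x>0$.

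- If $\mathbb E\operatorname{dist}(\gamma,\mathcal C)^2\ge p+x$, then $\mathbb P(V\cap\mathcal C\ne\{0\})\le Ce^{-cx^2/(p+x)}$.
- If $\mathbb E\operatorname{dist}(\gamma,\mathcal C)^2\le p-x$, then $\mathbb P(V\cap\mathcal C=\{0\})$ satisfies the same bound.

Since the distance is 1-Lipschitz, a median $m$ of its square differs from the mean by $O(1+\sqrt m)$.

**Fact B** ([6, Proposition 2]). If log-concave densities on a fixed Euclidean space converge weakly to a nondegenerate Gaussian density, then they converge uniformly.

Let $\mathcal U$ be the event that the following hold.

- **(U1)** For all unit $\theta$ and real $x$, the sample averages of $\mathbf 1\{\theta\cdot X_i>x\}$, $(\theta\cdot X_i-x)_+$, $\theta\cdot X_i$ and $(\theta\cdot X_i)^2$ are within $\sqrt\alpha\,\ell$ of their expectations.
- **(U2)** Every intersection of two half-spaces containing at most $d+1$ sample points has Gaussian measure at most $\alpha\ell^2$.
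- **(U3)** $|X_i|\le\sqrt d\,\ell$ for all $i$, and $|X^T\mathbf 1_A^\circ|\le(d+|A|)\ell$ for all $A$.

The Vapnik–Chervonenkis inequalities and Gaussian concentration give $\mathbb P(\mathcal U^c)\le e^{-cd\ell^2}$. There are at most $n^d$ splits [5], so $\mathcal U^c$ contributes $o(1)$ to every expected count.

On $\mathcal U$, at least half of the unit ball of $\mathbb R^d$ satisfies $\|X\chi\|_\infty\le\ell^2$. Hence, for unit $\theta$ and $\varepsilon<1/2$, the set
$$\Big\{\frac{\theta+\varepsilon\chi}{|\theta+\varepsilon\chi|}:\ |\chi|\le1,\ \|X\chi\|_\infty\le\ell^2\Big\}\tag{1}$$
has normalized spherical measure at least $(c\varepsilon)^{d-1}$.

## 3. An exact formula

Orient each split by choosing its upper part $A$ with an independent fair coin. Let $\theta$ be an optimal direction and $y=X\theta$. Put
$$S^+=\{i:y_i=b\},\quad S^-=\{i:y_i=a\},\quad S=S^+\cup S^-,$$
with sizes $k^+,k^-,k$. Almost surely $f:=d+1-k\ge0$.

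The Karush–Kuhn–Tucker conditions give a vector $\lambda$ supported on $S$, with $\pm\lambda$ a probability vector on $S^\pm$, such that
$$X^Tu=0,\qquad u=\lambda+w,\qquad w=\frac gs h-\frac{2g}{|y^\circ|^2}y^\circ.\tag{2}$$
Equivalently, every $y'=X\theta'$ satisfies
$$\frac{\lambda\cdot y'}g+\frac{h\cdot y'}s=\frac{2\,y^\circ\cdot y'}{|y^\circ|^2}.\tag{3}$$
The gap of $y'$ at $A$ is at most $\lambda\cdot y'$. So (3), with the AM–GM and Cauchy–Schwarz inequalities, shows that these conditions characterize $\theta$ uniquely. General position makes $\lambda$ unique.

Let $H$ be the space of vectors supported on $S$ that sum to zero on each of $S^\pm$. Put $\lambda_0=\mathbf 1_{S^+}/k^+-\mathbf 1_{S^-}/k^-$ and $u_0=\lambda_0+w$. Then $\lambda\in\lambda_0+H$, $u_0\perp H$, $|w|=g|h|/s$, and
$$|u|^2-|\lambda|^2=|u_0|^2-|\lambda_0|^2=\kappa:=\frac{2g}s(1-2W)+\frac{g^2|h|^2}{s^2}.$$

Let $\mathcal E=\{\mathbf 1,y,u\}^\perp$. Let $V$ be the projection of the column space of $X$ onto $\{\mathbf 1,y\}^\perp$. By (2), $V$ is a $(d-1)$-dimensional subspace of $\mathcal E$.

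Independently for each split, draw $r>0$ so that $r^2|u|^2$ is $\chi^2_{d+1}$, and put $\xi=r\lambda$. The *configuration* of the split is $(S,\xi,a,b,y_{S^c})$. Here $\xi\in\mathbb R^S$ sums to zero, and $y_i\notin[a,b]$ for $i\notin S$. The configuration determines $S^\pm$, $y$, $u$ and $r=\|\xi\|_1/2$.

Let $\nu$ be the expected counting measure of configurations, and $\nu_t$ its restriction to $\{W>t\}$. Thus $\nu_t$ has mass $\Lambda(t)$.

**Proposition 2.** *For $n>4d$,*
$$d\nu=\Theta\,\frac{(2gr)^f}{f!}\,\sqrt k\,r\,e^{-|\xi|^2/2}\prod_{i=1}^n\phi(y_i)\;da\,db\,dy_{S^c}\,d\xi,\tag{4}$$
*where $d\xi$ is Euclidean measure on the hyperplane $\sum\xi_i=0$, and*
$$\Theta=\bar\omega\,\frac{f!\binom{n-k-1}{f}}{|y^\circ|^{2f}}\Big(1+\frac{\kappa}{|\lambda_0|^2}\Big)e^{-\kappa r^2/2},\qquad \bar\omega=1+\frac{f\,|y^\circ|^2|\Pi_{\mathcal E\cap H^\perp}h|^2}{(n-k-1)s^2}.$$

*Proof.* Fix $A$ and $S$. We apply the Kac–Rice formula to the equations $\Pi_HX\theta=0$ and $X^Tu=0$ in the unknowns $(\theta,\lambda)$. Away from the zero set we define $g=\lambda\cdot y$, so that $X^Tu\in\theta^\perp$ identically.

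Let $\Xi$ be $X|_{\theta^\perp}$ followed by projection onto $\{\mathbf 1,y\}^\perp$. At a zero, the derivative is a block matrix whose off-diagonal blocks are $\Pi_H\Xi$ and its transpose. One diagonal block is zero. The other is the pullback by $\Xi$ of the quadratic form
$$v\mapsto-\frac{2g}{|y^\circ|^2}\Big(|v|^2+\frac{|y^\circ|^2(h\cdot v)^2}{s^2}\Big).$$
The absolute Jacobian is therefore $(2g/|y^\circ|^2)^f\omega\mathcal D$, where
$$\omega=1+\frac{|y^\circ|^2|\Pi_{V\cap H^\perp}h|^2}{s^2},\qquad \mathcal D=\det(\Xi^T\Xi)\det(\Pi_H\Pi_V|_H).$$
It is nonzero by general position. The Cauchy–Binet formula gives
$$\mathcal D=\frac{|u_0|^2}{|u|^2}\sum_F\det(\Pi_F\Xi)^2.\tag{5}$$
Here $F$ runs over the spaces spanned by $\Pi_{\mathcal E}H$ and $f$ members of a fixed orthonormal basis of $\mathcal E\cap H^\perp$. The latter space has dimension $n-k-1$.

Given $y$, the density of $X^Tu$ at zero is $(2\pi|u|^2)^{-(d-1)/2}$. Given also $X^Tu=0$, the columns of $\Xi$ are independent standard Gaussians in $\mathcal E$. So $\mathcal D$ has mean
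$$\bar{\mathcal D}=\frac{|u_0|^2}{|u|^2}(d-1)!\binom{n-k-1}f.$$
Rotational invariance in $\mathcal E\cap H^\perp$ gives $\mathbb E[\omega\mathcal D]=\bar\omega\bar{\mathcal D}$.

The direction and orientation contribute $\pi^{d/2}/\Gamma(d/2)$. The measure on $\{\Pi_Hy=0\}$ is $\sqrt{k^+k^-}\,da\,db\,dy_{S^c}$. Finally, multiply by the density of $r$, and use
$$d\xi=|\lambda_0|r^{k-2}dr\,d\lambda,\qquad k^+k^-|\lambda_0|^2=k.$$
The numerical constants cancel by the duplication formula for $\Gamma$, leaving (4). ∎

The proof also identifies the law of $V$ given the configuration: it is the range of a Gaussian matrix $\Xi$ biased by $\omega\mathcal D$. By (5), $\mathbb E\mathcal D^2\le d^2\bar{\mathcal D}^2$, and $\omega\le n$ for all configurations used below. Hence
$$\mathbb P(V\in\,\cdot\mid\text{configuration})\le n^2\,\mathbb P_{\rm uniform}(V\in\,\cdot\,)^{1/2}.\tag{6}$$

## 4. The first moment and typical splits

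Let $\mu=\int_a^b\phi$, and put
$$\Psi(x)=(\mathbf 1_{x>b},\,x\mathbf 1_{x>b},\,x,\,x^2),\qquad T=\sum_{i\notin S}\Psi(y_i),\qquad Y=|T-(n-k)\mathbb E\Psi(Z)|.$$
Let $\mathcal B$ be the set of configurations with
$$\min_{[a,b]}\phi\ge\alpha^{0.02},\qquad \mu\le\alpha\ell^2,\qquad Y\le n\sqrt\alpha\,\ell^2.$$
Put $M=d\alpha^{0.45}$. On $\mathcal B$, each of $s/(n\phi(a))$, $|y^\circ|^2/n$, $\mu/(g\phi(a))$ and $\bar\omega$ is $1+O(\alpha^{0.47})$. Consequently
$$g\le\alpha^{0.97},\quad 0\le\kappa\le\alpha^{0.9}/n,\quad nW=n\mu+O(M),\quad \Theta=e^{O(M)-\kappa r^2/2}.\tag{7}$$
Call $t$ *admissible* if $nt=\log\binom nd+O(1+M)$.

**Lemma 3.** *For admissible $t$, $\nu_t(\mathcal B^c)=o(1)$.*

*Proof.* Work on $\mathcal U$, and by symmetry suppose $m=|A|\le n/2$. If $m\ge n\alpha^{0.01}$, then (U1) and (U2) put the configuration in $\mathcal B$.

Suppose $m<n\alpha^{0.01}$. By (U1), $s\ge cm$ and $gs\ge(1-o(1))dL$. By (U3), $g\ge d/((d+m)\ell)$. The first two inequalities therefore persist on the set (1) with $\varepsilon=d/((d+m)\ell^6)$. These sets are disjoint for distinct $A$ of size $m$.

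For a fixed direction, condition on the ranks, the mean, and all spacings except the one below the top $m$ points. That spacing has density proportional to $e^{-G}$, where
$$G=gs_0+g^2|h|^2/2,\qquad s=s_0+g|h|^2,\qquad s_0\ge0.$$
Since $dG/dg$ is increasing, $\mathbb P(G>x)\le e^{-x}$. We always have $G\ge gs/2$. If $m\ge d\alpha^{-1/4}$, the two inequalities above imply $G\ge(1-o(1))dL$: either $gs\ge2dL$, or $g^2|h|^2\le C(dL)^2/m=o(dL)$.

Now integrate over directions and sum over $m$. The range $m<d\alpha^{-1/4}$ contributes at most $e^{(1/4-1/2+o(1))dL}$. The remaining range contributes at most $e^{(0.99-1+o(1))dL}$. ∎

**Lemma 4.** *Theorem 1(a) holds, $\beta/n$ is admissible, and $\Lambda((\beta+x)/n)\to e^{-x}$ locally uniformly in $x$.*

*Proof.* Define a reference law $Q_k$ as follows. The set $S$ is a uniform $k$-set, $a\sim N(0,1/(k-1))$, $n\mu$ is standard exponential, and $\xi$ has density proportional to $re^{-|\xi|^2/2}$. These are independent. Given them, the remaining $y_i$ are independent standard normals conditioned to avoid $[a,b]$. We use $Q_k$ only on $\mathcal B$.

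We have
$$\int\sqrt k\,re^{-|\xi|^2/2}d\xi\,\int\phi(a)^{k-1}da=k.$$
So (4) and (7) give, on $\mathcal B$,
$$d\nu=e^{O(M)-\kappa r^2/2}\binom{n-1}{d-f}\frac{(2gr)^f}{f!}\,dQ_k.\tag{8}$$
Also $\binom{n-1}{d-f}\le\binom nd(2\alpha)^f$ and $\mathbb E_{Q_k}r^{2f}\le(Cd)^{2f}$. By Cauchy–Schwarz, every $\mathcal G\subset\mathcal B$ satisfies
$$\nu_t(\mathcal G)\le\binom nd e^{-nt+O(M)}\sum_f\frac{(d\alpha)^f}{f!}\,Q_k(\mathcal G\mid n\mu>nt-CM)^{1/2}.\tag{9}$$
The part $f=0$, $r\le d\ell$ of (8) gives a matching lower bound for the total mass. Thus, for admissible $t$,
$$\Lambda(t)=\binom nd e^{-nt+O(M)+o(1)}+o(1).$$
This proves that $\beta/n$ is admissible. It also proves (a) for $d\le n^{1/4}$, since then $M\to0$.

For $d>n^{1/4}$, (9) lets us restrict to $|a|\le1$, $\mu\le2\alpha L$ and $r\le d$. On this set the sum over $f$ costs a factor $e^{O(d\alpha^2L)}$. The other logarithmic errors in (8), and the difference $nW-n\mu$, are $O(\alpha L(Y+dL))+o(1)$. By Bernstein's inequality, $(Y-CdL)_+/\sqrt n$ has sub-Gaussian tails on $\mathcal B$, uniformly given $(S,\xi,a,b)$. Integrating gives (a).

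For the last assertion, add $x/(n\phi(a))$ to $b$ and to every $y_i$ with $i\in A$. This map preserves Lebesgue measure. On $\mathcal B\cap\{W>t,\ r\le d\ell\}$ it changes $g$ by a factor $1+O(1/(dL))$. So it adds $x+o(1)$ to $nW$ and multiplies (4) by $e^{-x+o(1)}$. Hence, for admissible $t$ and fixed real $x$,
$$\Lambda\big(t+(x-o(1))/n\big)\ge e^{-x+o(1)}\Lambda(t)-o(1).$$
Apply this with shifts of both signs, and use monotonicity. ∎

From now on $nt=\beta+O(1)$, so $t\sim\alpha L$. A split is *high* if its score exceeds $t$. Let $z_i=\operatorname{dist}(y_i,[a,b])$, and put
$$\eta=\alpha^{1/3}+d^{-1/2},\qquad J_0=(d^2L)^{1/3},\qquad f_*=2\alpha^2dL.$$

**Lemma 5.** *Outside a set of $\nu_t$-mass $o(1)$, configurations lie in $\mathcal B$ and satisfy:*

- **(T1)** $|nW-\beta|\le\log\ell$, $\ a^2\le\log\log\ell$, $\ f\le\alpha^{1/3}d$, $\ r\le d\ell$, $\ \|y\|_\infty\le\ell$.

*If $d\ge L^{3/2}$, they also satisfy:*

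- **(T2)** $|a|$, $|k^\pm/d-\frac12|$ *and* $|r/d-\phi(0)|$ *are at most* $\sqrt\eta$. *Moreover* $Y\le\sqrt{\eta dn}$, $|\sum y_i|\le\ell\sqrt n$ *and* $r^2|u|^2\sim d$.
- **(T3)** $\max|\xi_i|\sim\sqrt{2\log d}$ *and* $\sum\xi_i^8\le d\log L$. *Uniformly in* $x>0$,
$$\#\{i\in S:|\xi_i|\le x\}=(1+o(1))\,d\,\mathbb P(|Z|\le x)+o(J_0),$$
$$\#\{i\notin S:z_i\le x\}=(1+o(1))\,n\,\mathbb P(|Z|\le x)+o(J_0).$$
- **(T4)** $f=(1+o(1))f_*+o(J_0)$.

We call such high splits, and their configurations, *typical*. When (T2) holds, $g\sim\sqrt{2\pi}\,\alpha L$ and $2\alpha gr\sim f_*$.

*Proof.* Under the normalized measure $\nu_t$, the variable $\sum y_i/\sqrt n$ is standard normal by translation invariance, and $r^2|u|^2$ is $\chi^2_{d+1}$. The other claims in (T1) and (T2) follow from (9) and Gaussian tail bounds, using $\eta d\gg1+M$ for (T2). The exception is the bound on $\|y\|_\infty$, which (9) gives when $d\le n^{1/4}$. Assume from now on that $d\ge L^{3/2}$, so that $J_0\gg\ell$.

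*A product representation.* A *cell* specifies $a,b,k^\pm,r$ and the cube containing $T$ in a grid of large constant side length. On a cell meeting (T2) and $\{W\sim t\}$, both $\log\Theta$ and $nW$ vary by $o(1)$. For such a cell, define a law $P$ for one pair $(y_i,\xi_i)$:

- With probability $k^+/n$, we have $y_i=b$, and $\xi_i$ is an exponentially tilted half-normal with mean $r/k^+$.
- With probability $k^-/n$, we have $y_i=a$, and $-\xi_i$ is such a variable with mean $r/k^-$.
- Otherwise $\xi_i=0$, and $y_i$ has density proportional to $e^{\tau\cdot\Psi}\phi$ outside $[a,b]$. We choose $\tau$ so that $n-k$ times the mean of $\Psi$ is the center of the cube.

By the inverse function theorem, the half-normal tilts are $o(1)$ and $|\tau|\le C\sqrt{\eta\alpha}$.

Let $\Omega$ be the event that the counts are $k^\pm$ and that $T$ lies in the cube. Then
$$P^{\otimes n}(\Omega)\ge n^{-C}.\tag{10}$$
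Indeed, the counts have probability at least $n^{-C}$. Next expose the centered summands of $T$ in blocks. Suppose $m$ summands remain and the partial sum has norm at most $\sqrt m$. By the uniform central limit theorem, with probability at least $c$ the same holds when $\lfloor m/2\rfloor$ remain. After $O(\ell)$ steps $m$ is bounded, which proves (10).

Let $\hat P$ be $P^{\otimes n}$ conditioned on $\Omega$ and on $\sum_{S^\pm}\xi_i=\pm r$. By (4), the conditional law of $\nu$ on the cell is $(1+o(1))\hat P$. So by Lemma 4, on configurations satisfying (T2) and $W\sim t$,
$$\nu_t\le(\Lambda(t)+o(1))\times(\text{a probability mixture of laws }\hat P).\tag{11}$$

*Proof of (T3).* The count of the $z_i$ and the bound on $\|y\|_\infty$ follow from (10) and Chernoff bounds, because $J_0\gg\ell$. By Fact B, either half of the multipliers on $S^+$, or on $S^-$, has joint density at most $C$ times its density before conditioning on the sum. The claims about $\xi$ therefore follow from the corresponding claims for independent variables.

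*Proof of (T4).* Mark an index $i\in S$. Remove it from $S$, recenter the other multipliers, and set $y_i=\xi_i\sqrt{k/(k-1)}$. Whenever $y_i\notin[a,b]$, this is a measure-preserving bijection onto configurations with a marked index outside $S$. It raises $f$ by one.

Start in either direction from a uniformly marked configuration satisfying (T1)–(T3). The multipliers have bounded marginal densities and move by at most $2\ell/d$. So, outside mass $o(1)$, the move is defined and changes at most $\ell^2$ signs. It then changes $nW$ by $o(1)$, and the ratio of the densities (4) at $f+1$ and at $f$ is $(1+o(1))2gr/(f+1)$.

There are asymptotically $d$ marks on one side and $n$ on the other. For fixed $\varepsilon>0$, it follows that
$$(1+\varepsilon)\nu_t(f\ge j+1)\le\nu_t(f\ge j)+o(1)\quad\text{if }j\ge(1+\varepsilon)f_*,$$
$$(1+\varepsilon)\nu_t(f\le j-1)\le\nu_t(f\le j)+o(1)\quad\text{if }j\le f_*/(1+\varepsilon).$$
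Iterating a large fixed number of times proves (T4). ∎

## 5. The critical dimension

Primes denote the quantities belonging to a second split, and $q=\theta\cdot\theta'$. Two splits are *separated* if the following hold, for a suitable constant $C_0$.

- $1-q^2\ge\ell^{-C_0}$.
- If $d>n^{1/10}$, no interval of length $1/n$ contains $d/\sqrt L$ of the values $(y_i')_{i\in S}$, or of the values $(y_i)_{i\in S'}$.

The second condition implies $|S\cap S'|\le2d/\sqrt L$. Two distinct splits are *neighbors* if they differ in fewer than $d/L^{3/2}$ points.

**Lemma 6.** *Apart from an expected $o(1)$ typical splits, any two typical splits are either separated or neighbors.*

*Proof.* Define $t_0$ by $e^{-nt_0}=(\alpha\ell)^d$. A *test slab* is a slab of Gaussian measure $t_0$, parametrized by its normal and its lower edge.

Apply (1) with $\varepsilon=\alpha\ell^{-4}$. On $\mathcal U$, every typical split is induced by a set of empty test slabs of parameter measure at least $(\alpha\ell^{-5})^d$. Their parameters and projected data are within $O(\alpha/\ell)$ of $(\theta,a)$ and of each $y_i$. Distinct splits give disjoint sets. We can therefore bound expected counts by integrating over test slabs.

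Orient a pair so that $q\ge0$, and let $\Delta=|\theta-\theta'|+|a-a'|$. Given $\theta'\cdot X_i=x$, the variable $\theta\cdot X_i$ is $N(qx,1-q^2)$. This yields the measure estimates in the following cases.

*(i) $\alpha L^{1/5}\le\Delta\le\alpha\ell^4$.* Take the test slab with the smaller lower edge, and its layer of width $c\alpha L^{1/5}$ at that edge. A fixed fraction of this layer lies outside the other slab. So their union has measure at least $t_0+\alpha L^{1/6}$. The expected number of such pairs is at most $\ell^{Cd}e^{-dL^{1/6}}=o(1)$.

*(ii) $\Delta>\alpha\ell^4$.* The two test slabs intersect in measure at most $\alpha$. If $|\theta-\theta'|\ge\alpha\ell^3$, this follows from the bound on the joint density; otherwise it follows from the Gaussian tail bound. Both slabs are thus empty with probability at most $e^d(\alpha\ell)^{2d}$. The expected number of pairs with $1-q^2<\ell^{-C_0}$ is at most $\ell^{Cd-C_0(d-1)/2}$, which tends to zero for large $C_0$.

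If only the second separation condition fails, then $d/\sqrt L$ points lie in one of $n^C$ prescribed regions of measure at most $\alpha^2\ell^C$. Given that the test slabs are empty, this has probability at most $e^{-cd\sqrt L}$. That outweighs the factor $\ell^{Cd}$.

*(iii) $\Delta<\alpha L^{1/5}$.* Each point on which the splits disagree has $|(\theta-\theta')\cdot X_i|\ge\alpha L$. If the splits are not neighbors, then some $j=\lceil d/L^{3/2}\rceil$ rows of $X$ have squared operator norm at least $jL^{8/5}$. Given one empty test slab, this has probability at most
$$\binom nj2^je^{-cjL^{8/5}}\le e^{-c'dL^{1/10}}.$$
The expected number of typical splits on this event is at most $\ell^{Cd}e^{-c'dL^{1/10}}=o(1)$. ∎

**Proposition 7.** *Under the hypothesis of Theorem 1(b), apart from an expected $o(1)$ typical splits, any two typical splits are separated.*

*Proof.* It remains to exclude neighbors with $\Delta<\alpha L^{1/5}$, so we may assume $d>L^{3/2}$. Fix a typical configuration and a set $D$ of size $j$, with $1\le j<d/L^{3/2}$. We bound the conditional probability that $A\triangle D$ is such a neighbor. All estimates are uniform in $D$. Let $\sigma_i=1$ on $A$ and $\sigma_i=-1$ elsewhere.

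*Step 1: a convex cone.* If the neighbor exists, write $y'^\circ=Ry^\circ+v$ with $0\ne v\in V$. On $\mathcal U$ we have $R\sim1$, $|v|^2=o(n)$ and $g'\sim g$.

Put $x_i=y_i'-b'$ on $A$ and $x_i=a'-y_i'$ elsewhere. For suitable real numbers $\tau_+$ and $\tau_-$,
$$x_i=\sigma_iv_i+Rz_i-\tau_{\sigma_i},\qquad x_i\ge0\ \ (i\notin D),\qquad x_i\le-R\tilde g\ \ (i\in D).\tag{12}$$
Here we take $\tilde g=(1-o(1))g$ if $j\le d/L^3$, and $\tilde g=g/\sqrt L$ otherwise.

By (T1), $W'/W=1+o(1/d)$. The AM–GM inequality gives
$$\frac{g'}g+\frac{s'}s\ge2R+(1-o(1))\frac{|v|^2}{Rn}-o(R/d).$$
Subtract (3), and use $|s'-h\cdot y'|\le2j\ell$ and $\sum|\xi_i|x_i=r(\lambda\cdot y'-g')$. We obtain
$$\sum_i|\xi_i|x_i+(1-o(1))\frac{rg|v|^2}{Rn}\le o(1)\,Rgj.\tag{13}$$

Fix deterministic values for the $o(1)$ terms. Let $\mathcal C$ be the closure of the set of $v\in\mathcal E$ satisfying (12) and (13) for some $R>0$ and $\tau_\pm$, with the origin adjoined. This is a convex cone, and the neighbor forces $V\cap\mathcal C\ne\{0\}$.

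*Step 2: choice of scale.* Let $\bar\xi^2=j^{-1}\sum_D\xi_i^2$ and $\vartheta=\frac12+\alpha\bar\xi/\tilde g$. If $j\le d/L^3$, then (T3) gives
$$\vartheta\le\frac12+(1+o(1))\frac{\sqrt{\ell/\pi}}{L}.$$
Otherwise $\bar\xi^2\le(L^3\log L)^{1/4}=o(L)$, and $\vartheta\to\frac12$. By the hypothesis, there is a fixed $\varepsilon>0$ with $(1+\varepsilon)\vartheta^2\le1-\varepsilon$.

Let $c_1=2\phi(0)\int_0^\infty\mathbb E(Z-x)_+^2dx$. Choose $R_0>0$ so that the quantities
$$J_1=jR_0^2\tilde g^2,\qquad J_2=c_1n/R_0,\qquad J=J_2+f_*$$
satisfy $J_1=(1+\varepsilon)J$. Since $J_1J_2^2=c_1^2jn^2\tilde g^2$, we have
$$c(jd^2L)^{1/3}\le J=o(d).\tag{14}$$
In particular $j+\sqrt d=o(J)$, $J_0=O(J)$ and $\alpha R_0\to\infty$.

*Step 3: distance to the cone.* Write a standard Gaussian vector as $(\sigma_i\gamma_i)_{i\le n}$, and define
$$p_i=\begin{cases}\min(\gamma_i-m_{\sigma_i},\ \alpha R_0|\xi_i|),&i\in S\setminus D,\\ \min(\gamma_i+R_0z_i,\ 0),&i\notin S\cup D,\\ \alpha R_0|\xi_i|+R_0\tilde g/2,&i\in D.\end{cases}$$
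Choose $m_\pm$ so that $p$ sums to zero on $A$ and on $A^c$. At $m_\pm=0$ these sums are $O_{\mathbb P}(J)$, and their slopes are at most $-d/3$ for $|m_\pm|\le1$. Hence $m_\pm=O_{\mathbb P}(J/d)$, which changes the sums below by $o(J)$.

By (T3) and Chebyshev's inequality, with probability tending to one,
$$\sum_{S\setminus D}(2p_i\gamma_i-p_i^2)=k-J_2+o(J),\qquad \sum_D(2p_i\gamma_i-p_i^2)\ge-\vartheta^2J_1-o(J),$$
$$\sum_{(S\cup D)^c}p_i^2=J_2+o(J),\qquad 2R_0\sum_{(S\cup D)^c}|p_i|z_i=J_2+o(J).$$
Outside $S\cup D$ we have $2p_i\gamma_i-p_i^2=p_i^2+2R_0|p_i|z_i$. Adding, and using (T4),
$$\sum_i(2p_i\gamma_i-p_i^2)\ge d-f_*+J_2-\vartheta^2J_1-o(J).$$

Let $v\in\mathcal C$ be at squared distance at most $2d$ from the Gaussian vector, so that $|v|^2\sim n$. By (12), (13) and the two zero sums,
$$-2\sum_ip_i\sigma_iv_i\ge(1-o(1))f_*\frac{R_0}R+\frac R{R_0}\big(J_1-J_2-o(J)\big)\ge(2-o(1))f_*.$$
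The last step uses $J_1-J_2=f_*+\varepsilon J$. Since $(\gamma_i-\sigma_iv_i)^2\ge2p_i(\gamma_i-\sigma_iv_i)-p_i^2$, the squared distance is at least
$$d+J-\vartheta^2J_1-o(J)\ge d+\varepsilon J/2.$$

*Step 4: the union bound.* Passing from $\mathbb R^n$ to $\mathcal E$ lowers the mean squared distance by 3. So by Fact A, a uniform $V$ meets $\mathcal C\setminus\{0\}$ with probability at most $Ce^{-cJ^2/d}$. By (14) and $d/j>L^{3/2}$,
$$J^2/d\ge cj(d/j)^{1/3}L^{2/3}\gg j\log(en/j).$$
Summing over $D$ and applying (6) completes the proof. ∎

**Proof of Theorem 1(c).** In this range, both $d$ and $f_*$ are $n^{1-o(1)}$. Fix a typical configuration. Let $i_0$ maximize $|\xi_i|$, and put $B=A\triangle\{i_0\}$ and $R^2=r/|\xi_{i_0}|$. Then
$$\frac{R^2g^2}{f_*}\sim\frac{g}{2\alpha|\xi_{i_0}|}\sim\frac{L}{2\sqrt{\ell/\pi}}.$$
So for some fixed $\varepsilon>0$, we have $(1+\varepsilon)^2R^2g^2\le(1-\varepsilon)f_*$.

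Given a standard Gaussian $\gamma\in\mathbb R^n$, define $v^0$ as follows. Set $v^0_i=\gamma_i$ when $Rz_i>\ell$, set $v^0_{i_0}=-\sigma_{i_0}(1+\varepsilon)Rg$, and set the other coordinates to zero. By (T3), only $o(f_*)$ indices outside $S$ have $Rz_i\le\ell$.

Let $F=\{i\in A:Rz_i\le\ell\}$, and choose $\tau$ so that $v=v^0+\tau\mathbf 1_F$ is orthogonal to $u$. We have $u\cdot\mathbf 1_F\to1$, $|\lambda_{i_0}|=R^{-2}$ and $w\cdot v^0=O_{\mathbb P}(g/\sqrt n)$. Hence $\tau=(1+\varepsilon+o(1))g/R$.

With probability tending to one, the vector $y'=Ry+v$ satisfies, for the set $B$,
$$g'\ge Rg+\tau,\qquad s'=Rs\,(1+o(R^{-2})),\qquad |y'^\circ|^2=R^2|y^\circ|^2\big(1+(1+o(1))R^{-2}\big).$$
Here we used $R^2=o(n)$. It follows that $W_B(y')\ge W^+:=W(1+\varepsilon/(2R^2))$. Moreover, by (T4),
$$|\gamma-v|^2\le k+(1+\varepsilon)^2R^2g^2+o(f_*)\le d-\varepsilon f_*/2.$$

The centered vectors with $W_B\ge W^+$, together with zero, form a closed convex cone $\mathcal K$, because $\sqrt{gs}$ is concave where $g\ge0$. The cone $\Pi_{\mathcal E}(\mathcal K\cap u^\perp)$ contains $\Pi_{\mathcal E}v$. It is closed, since $\mathcal K\cap\mathbb Ry^\circ=\{0\}$. By Fact A and (6), $V$ meets it nontrivially with conditional probability $1-o(1)$. On that event $I_B>I_A$.

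Thus the expected number of high splits that attain $I_{n,d}$ is $o(1)$. This gives $\mathbb P(I_{n,d}>t)\to0$ whenever $nt=\beta+O(1)$. ∎

## 6. The second moment

Assume the hypothesis of Theorem 1(b). Call a split *good* if $\mathcal U$ holds, the split is typical, it is separated from all other typical splits, and its factor $\omega$ is at most $1+\alpha^{0.1}$. Let $N_*$ count the good splits. Since $\omega\ge1$ and $\bar\omega=1+O(\alpha^{0.47})$, Lemma 5 and Proposition 7 give $\mathbb EN_*=\Lambda(t)+o(1)$.

**Proposition 8.** $\mathbb E[N_*(N_*-1)]\le\Lambda(t)^2+o(1)$.

### Proof for $d\le n^{1/10}$

We count determining sets, as in Clarkson and Shor [4]. Almost surely, the widest empty slab separating a split has a unique minimal determining set $D$ of at most $d+1$ labeled points. Write $\Sigma_D$ for the widest slab separating a labeled set $D$, and $\mu_D$ for its Gaussian measure.

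Let $\chi_D$ indicate that $D$ is minimal, that $t-n^{-1.1}\le\mu_D\le\alpha\ell^2$, and that $\Sigma_D$ is within $1+\sqrt{\log\log\ell}$ of the origin. It depends only on the points of $D$. On $\mathcal U$, such a slab, if empty, induces a split with score at least $t-o(1/n)$. By Lemma 4,
$$\sum_D\mathbb E\big[\chi_D(1-\mu_D)^{n-|D|}\big]\le\Lambda(t)+o(1).\tag{15}$$

Delete at most $d+1$ points from a good split. By (U2), the widest slab separating the rest has parameters within $n^{-0.8}$ of $(\theta,a,b)$. Its width is at least $g$, so its determining set has $\chi_D=1$.

For an ordered pair of good splits, let $D$ determine the first. Let $D'$ determine the second after $D$ has been deleted. By separation, the map from pairs to $(D,D')$ is injective, and $\Sigma_D\cap\Sigma_{D'}$ has measure $o(1/n)$. Therefore
$$\mathbb E[N_*(N_*-1)]\le\sum_{D\cap D'=\emptyset}\mathbb E\Big[\chi_D\chi_{D'}\big(1-\mu_D-\mu_{D'}+o(1/n)\big)^{n-|D|-|D'|}\Big].$$
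Disjoint sets of points are independent, and $d\alpha\ell^2\to0$. So the right side is at most $1+o(1)$ times the square of the left side of (15). ∎

### Proof for $d>n^{1/10}$

*Step 1: the two-point formula.* Apply Kac–Rice to both splits at once. Put
$$v=\frac{y'-qy}{\sqrt{1-q^2}},\qquad v'=\frac{y-qy'}{\sqrt{1-q^2}},\qquad \rho=\frac{u\cdot u'}{|u||u'|},$$
and let $G=X|_{\{\theta,\theta'\}^\perp}$. The equations (2) become $G^Tu=G^Tu'=0$ and $u\cdot v=u'\cdot v'=0$. The first two contribute the density
$$\big(2\pi|u||u'|\sqrt{1-\rho^2}\big)^{-(d-2)}.$$
We keep the last two as Dirac factors $\delta_0$. By separation, they are nondegenerate affine constraints on $\lambda$ and $\lambda'$ respectively.

To bound $\mathbb E[\mathcal D\mathcal D']$, write the conditioned matrix as $G=\Pi_{\{u,u'\}^\perp}G_0$, with $G_0$ standard Gaussian. Each term of (5) satisfies
$$\det(\Pi_F\Xi)^2\le|\Pi_Fv|^2\det(\Pi_{F_1}G_0)^2,$$
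where $F_1$ has dimension $d-2$ and contains the projection of $F\cap v^\perp$ onto $\{u,u'\}^\perp$. The space $F_1$ contains every vector supported on $S\setminus S'$ that is orthogonal to $\mathbf 1_{S^\pm}$, $u$, $u'$ and $v$. Hence $\Pi_{F_1}\Pi_{F_1'}$ has rank $m=o(d)$.

In bases of principal vectors, all but $m$ rows of each of the two square matrices are independent of all other rows. Integrate those rows out, and apply Cauchy–Schwarz to the two remaining Gram determinants. Each is distributed as a product of independent variables $\chi^2_{d-2-i}$, $0\le i<m$. The expected product of squared determinants is then at most
$$(d-2)!^2\prod_{i<m}\Big(1+\frac2{d-2-i}\Big)=(1+o(1))(d-2)!^2.$$
So $\mathbb E[\mathcal D\mathcal D']\le(1+o(1))\bar{\mathcal D}\bar{\mathcal D}'\psi\psi'$, where $\psi$ is the average over $F$ of $|\Pi_Fv|^2/(d-1)$. We have $\Pi_{\mathcal E}H\subset H\oplus\mathbb Ru_0$, $|v|^2\le n\ell^C$, $|w||v|\to0$ and $f\le\alpha^{1/3}d$. These give
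$$\psi\le(1+o(1))|v_S|^2/d+o(1).\tag{16}$$

Let $K_q$ be the density of a $q$-correlated standard normal pair with respect to an independent pair. Put $U=ru$, and let $\mathbb E_q$ average over the inner product of two independent uniform directions. By (11) and $|U|^2\sim d$, it suffices to prove, uniformly over pairs of cells,
$$\mathbb E_q\iint\frac{2\pi d\,\psi\psi'\,\delta_0(U\cdot y')\,\delta_0(U'\cdot y)}{(1-\rho^2)^{(d-2)/2}}\prod_iK_q(y_i,y_i')\,d\hat P\,d\hat P'\le1+o(1).\tag{17}$$
The integral is over separated typical pairs. For these $\rho=o(1)$, by Hölder's inequality, (T3) and the bound on $|S\cap S'|$.

*Step 2: removing the tails.* Call a pair *central* if:

- $|q|\le\ell/\sqrt d$ and $|U\cdot U'|\le\sqrt d/\ell$;
- $y'$ has empirical mean $o(1)$ and second moment $1+o(1)$ on each of $S^\pm$, and the same holds for $y$ on each of $S'^\pm$.

Here the $o(1)$ terms tend to zero sufficiently slowly. We show that the other pairs contribute $o(1)$ to (17).

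Mehler's formula is $K_q(x,x')=\sum_jq^j\mathsf H_j(x)\mathsf H_j(x')$. The normalized Hermite polynomials obey Cramér's bound $|\mathsf H_j(x)|\le Ce^{x^2/4}$. By construction, $|\mathbb E_Py_i|\le2\ell/\sqrt n$. Also, the $y$-marginal of $P$ is within $C\sqrt{\eta\alpha}$ of the standard normal law in total variation weighted by $e^{x^2/4}$. So $\zeta_q=\iint K_q\,dP\,dP'$ satisfies
$$n|\zeta_q-1|\le4\ell^2|q|+\frac{C\eta dq^2}{1-|q|}.\tag{18}$$

By (10) and Fact B, $\hat P$ is at most $n^CP^{\otimes n}$ times two Dirac factors for the sums of multipliers. By separation, $S^+\setminus S'$ contains two indices whose $y'$-values differ by at least $1/n$, and $S^-\setminus S'$ is nonempty. Integrating over these three multipliers removes both sum constraints and $\delta_0(U\cdot y')$, at cost $Cn$.

Do the same for the second split, and sum over the choices of six indices. At total cost $n^C\zeta_q^{n-6}$, the other rows are now independent with law $P_q=\zeta_q^{-1}K_q\,P\otimes P'$.

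The density of $q$ is at most $C\sqrt d(1-q^2)^{(d-3)/2}$, and $\eta\ell^C\to0$. By (18), it remains to integrate $n^Ce^{-dq^2/3+d\rho^2}$. Since $\rho=o(1)$, the range $|q|>1/2$ is negligible.

Suppose $|q|\le1/2$. In $U_i=\xi_i+rw_i$, freeze the coefficients of $w$ within the cell, and center under $P$. This changes $U\cdot U'$ by $O(1)$, and the six removed rows contribute $O(\ell^2)$. The frozen variable depends on one row only, and satisfies
$$\mathbb E_PU_i=0,\qquad \mathbb E_P\big[e^{y_i^2/4}\big(|U_i|+U_i^2e^{U_i^2/20}\big)\big]\le C\alpha.$$
Mehler's formula now gives, under $P_q$,
$$|\mathbb EU_iU_i'|\le C|q|\alpha^2,\qquad \mathbb E\big[(U_iU_i')^2e^{|U_iU_i'|/10}\big]\le C\alpha^2.$$
By Bernstein's inequality, $|\sum U_iU_i'|$ exceeds $C|q|\alpha d+x$ with probability at most $2e^{-c\min(x^2/(\alpha d),\,x)}$. Only $x=o(d)$ occurs, and there this bound outweighs the factor $e^{Cx^2/d}$ coming from $e^{d\rho^2}$. So failure of the first centrality condition contributes less than any fixed power of $1/n$. For $|q|\le\ell/\sqrt d$, Bernstein's inequality gives the same conclusion for the second condition.

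On central pairs, $d\rho^2\to0$, and $\psi\psi'\le1+o(1)$ by (16). We may drop both factors.

*Step 3: the Dirac factors.* Fix $y$ and $y'$, and integrate over the multipliers. Before conditioning on their sums, consider the three variables
$$d^{-1/2}\Big(\sum_{S^+}\xi_i-r\Big),\qquad d^{-1/2}\Big(\sum_{S^-}\xi_i+r\Big),\qquad d^{-1/2}(\xi-r\lambda_0)\cdot y'.$$
Their joint law is log-concave. By Lindeberg's theorem, they converge to independent centered normals of variance $\varsigma^2=1-2/\pi$. By Fact B, the factor $\sqrt{2\pi d}\,\delta_0(U\cdot y')$ integrates to $\Upsilon(\chi)+o(1)$, where
$$\Upsilon(x)=\varsigma^{-1}e^{-x^2/(2\varsigma^2)},\qquad \chi=r\,u_0\cdot y'/\sqrt d.$$
The other Dirac factor gives $\Upsilon(\chi')+o(1)$.

Next average over permutations of the labels $\pm$ within $S\setminus S'$ and within $S'\setminus S$. These preserve $\hat P\otimes\hat P'$. We need only consider orbits containing a central pair. On such an orbit, $y'$ has empirical variance $1+o(1)$ on $S\setminus S'$, and likewise $y$ on $S'\setminus S$. Put
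$$B_1=\sum_{S^+\setminus S'}y_i',\qquad B_2=\sum_{S'^+\setminus S}y_i.$$
The product $\prod K_q$ depends on the labels only through $\exp\{q(gB_1+g'B_2)/(1-q^2)\}$. Since $q^2g^2d\ell^2\to0$, Hoeffding's inequality shows that this tilt is negligible in total variation. Moreover,
$$\chi=\text{const}+(4\phi(0)+o(1))\frac{B_1}{\sqrt d}+\frac{rg'}{\sqrt d}\sum_{S'^+\setminus S}w_i,$$
and the last term has variance $o(1)$.

By the central limit theorem for sampling without replacement, $\chi$ and $\chi'$, after centering, converge to independent $N(0,2/\pi)$ variables. Because $\varsigma^2+2/\pi=1$,
$$\sup_x\mathbb E\,\Upsilon\big(x+\sqrt{2/\pi}\,Z\big)=1.$$
So the Dirac factors contribute at most $1+o(1)$.

*Step 4: the remaining kernel.* It remains to show that $\iint\prod K_q\,d\hat P\,d\hat P'\le1+o(1)$ when $|q|\le\ell/\sqrt d$ and all $|y_i|,|y_i'|\le\ell$. Condition $P$ and $P'$ on these bounds, which introduces errors smaller than any power of $1/n$. We prove a hypercontractive inequality.

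Put $\varepsilon=\ell^{-2}$ and $p=1/(1-\varepsilon)$. Then $|K_q-1|\le\varepsilon/2$. The integral of $K_q-1$ in either variable vanishes under the normal law, so under $P$ or $P'$ it is bounded by $\varepsilon_1=C\sqrt{\eta\alpha}\,|q|\ell$.

Let $F,F'\ge0$ have mean one, and put $x=\|F-1\|_1$ and $x'=\|F'-1\|_1$. Then
$$\iint K_qFF'\,dP\,dP'\le\zeta_q+\varepsilon_1(x+x')+\frac\varepsilon2xx'\le\exp\Big\{\zeta_q-1+\frac{2\varepsilon_1^2}\varepsilon+\frac\varepsilon2(x^2+x'^2)\Big\}.$$
The inequalities of Pinsker and Jensen give $\varepsilon x^2/2\le\varepsilon\int F\log F\,dP\le\log\|F\|_p$. So the bilinear form of $K_q$ on $L^p\times L^p$ has norm at most $\exp\{\zeta_q-1+2\varepsilon_1^2/\varepsilon\}$.

Such a bound tensorizes, by applying it one coordinate at a time. By (18), the $n$-fold form has norm at most $1+o(1)$. The $y$-marginal of $\hat P$ has density $\mathbf 1_\Omega/P^{\otimes n}(\Omega)$. By (10), its $L^p$ norm is at most $n^{C\varepsilon}=1+o(1)$. This proves (17). ∎

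## 7. Proof of Theorem 1(b)

Let $t=(\beta+x)/n$, so that $\Lambda(t)\to e^{-x}$. Fix $K>0$, and put $m=\lfloor K/t\rfloor$ and $n'=n-m$. Note that $md/n\to0$. Subscripts on $\Lambda$ now denote the sample size.

*Deleting observations.* Delete the last $m$ rows of a typical configuration. By exchangeability, outside $\nu_t$-mass $o(1)$, these rows avoid $S$, and their contribution to $T$ is within $\ell^3\sqrt m$ of its proportional share. The deletion then changes $W$ by $O(t\ell^4\sqrt m/n)=o(1/n)$. It changes $\Theta$ by a factor $e^{O(md/n)+o(1)}=1+o(1)$.

Integrating the deleted coordinates in (4) gives at most $(1-\mu)^m=e^{-K}+o(1)$. Hence
$$\Lambda_n(t)\le(e^{-K}+o(1))\,\Lambda_{n'}(t-o(1/n))+o(1).$$
By continuity, there is $t'\ge t-o(1/n)$ with $\Lambda_{n'}(t')\to e^{K-x}$. Lemma 4 gives $n't'=\beta_{n',d}+O(1)$, and in particular $t'\sim t$.

Let $N_*$ count the good splits of the first $n'$ observations at level $t'$. By Proposition 8,
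$$\mathbb EN_*\to e^{K-x},\qquad \operatorname{Var}N_*\le e^{K-x}+o(1).\tag{19}$$

*Restoring them.* The optimal slabs of these splits have Gaussian measure $(1+o(1))t$. By separation, their pairwise intersections have measure $o(t)$. Thus any fixed number $j$ of them all avoid the last $m$ observations with conditional probability $e^{-jK}+o(1)$.

A slab that stays empty defines a split of the full sample. By (U1) and Chebyshev's inequality, its value of $W$ in the same direction changes by
$$O_{\mathbb P}\Big(\frac{t\ell^2(m\sqrt\alpha+\sqrt m)}{n}\Big)=o_{\mathbb P}(1/n).$$

Choose $t''=t-o(1/n)\le t$, with $n(t-t'')$ tending to zero sufficiently slowly. Let $\tilde N$ count the surviving splits whose new score exceeds $t''$. Since $N_*$ is bounded in $L^2$, the law of $\tilde N$ is within $o(1)$ in total variation of $\operatorname{Bin}(N_*,e^{-K})$, and $\mathbb E\tilde N\to e^{-x}$.

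Both $\tilde N$ and $N(t)$ are at most $N(t'')$. By Lemma 4, all three have the same limiting mean. Being integers, they coincide with probability tending to one.

By (19), the total variation distance from $N(t)$ to the Poisson law with mean $e^{-x}$ is therefore at most
$$e^{-K}+\mathbb E|e^{-K}N_*-e^{-x}|+o(1)\le e^{-K}+e^{-(K+x)/2}+o(1).$$
Let $n\to\infty$ and then $K\to\infty$. ∎
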